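\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\ephi}{\mathbf e_\phi}
\newcommand{\etheta}{\mathbf e_\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\cA}{\mathcal A}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\col}[2]{\begin{pmatrix}#1\\ #2\end{pmatrix}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[Pseudomomentum and Singular Limits on the Sphere]{Pseudomomentum and Singular Limits of the\\ Shallow Water Equations on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{shallow water equations, rotating sphere, singular limit, uniform bounds, pseudomomentum}

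\begin{document}

\begin{abstract}
A short proof is given of the theorem of Cheng and Schochet on uniform Sobolev bounds for shallow water flow on a rapidly rotating sphere. The commutator calculations of the earlier proofs are replaced by one identity: the large operator times the symmetric operator of the pseudomomentum is a multiple of the longitudinal derivative. The two-scale and three-scale singular limits are then obtained together, with a rate, by comparison with exact steady flows.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of the theorem of Cheng and Schochet \cite{CS26} that shallow water flows on a rotating sphere obey Sobolev bounds independent of the Froude number $\delta$ and the Rossby number $\eps$, as long as $\mu:=\delta/\eps$ stays bounded. Because the Coriolis force varies with latitude, derivatives do not commute with the large operator $L$ of the system, and the classical estimates of \cite{KM} fail. On the equatorial beta-plane that obstacle was overcome in \cite{DM,GS,DMS}. The method of \cite{DMS} is to measure regularity with a differential operator that does commute with $L$.

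Two proofs along those lines have been given for the sphere, and both are mostly devoted to checking that a certain modified Laplacian commutes with $L$. In \cite{CS19}, which treats $H^s$ for all integers $s\ge3$ and allows some other surfaces of revolution, the modification comes from an ansatz. It is verified by Hodge-decomposing the commutator and showing that two auxiliary operators vanish. In \cite{CS26} it is found by computer algebra, and verified by evaluating four commutators with differential forms and spherical coordinates.

We keep the strategy of \cite{DMS} but evaluate no commutator with $L$. Instead we exhibit a symmetric operator $N$ for which
\[
LN=-\mu\,\partial_\phi ,
\]
where $\phi$ is the longitude. The verification takes three lines. Since $L$ and $\partial_\phi$ are antisymmetric, taking adjoints gives $NL=LN$. Hence $N-L^2$ commutes with $L$, and its principal part is visibly the Laplacian. Nothing more about it is needed for the energy estimate. The quadratic form of $N$ is classical: up to a constant factor it is the pseudomomentum of a disturbance to the state of rest \cite{Ripa}, and the identity above is an operator form of the principle that pseudomomentum generates zonal translation \cite{Shepherd}. Our contribution is the observation that this principle, together with $L^2$, yields the uniform bounds.

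In addition, we shorten the proofs of the two convergence theorems of \cite{CS26}, which rely there on time-derivative estimates, compactness, and a pseudo-projection onto the null space of $L$. As is well known (e.g.\ \cite{Will}), a zonal velocity field with a suitable height is an exact steady solution. An $L^2$ comparison with that solution proves both theorems at once, under weaker assumptions on the data and with a rate.

The theorems are stated in Section~\ref{sec:results}. Section~\ref{sec:operators} contains the factorization of $\partial_\phi$ and its consequences. The uniform bound is derived in Section~\ref{sec:unif} and the limits in Section~\ref{sec:conv}. An appendix lists the coordinate formulas used, and gives an example concerning the hypotheses. Apart from basic properties of Sobolev spaces, the only result quoted is local existence for symmetric hyperbolic systems with fixed parameters.

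\section{Equations and Theorems}\label{sec:results}

On the unit sphere $\Sph$, with longitude $\phi$, co-latitude $\theta$, and $z=\cos\theta$, we consider
\begin{equation}\label{eq:swe}
\begin{aligned}
\partial_t\bu+\nabla_{\bu}\bu&=-\tfrac1\delta\nabla h+\tfrac z\eps\bu^\perp,\\
\partial_th+\nabla_{\bu}h+h\dv\bu&=-\tfrac1\delta\dv\bu ,
\end{aligned}
\end{equation}
where $\delta,\eps>0$. Here $\bu$ is a tangent vector field, $\bu^\perp$ is its rotation through a right angle, $\nabla$ is the covariant derivative, and $1+\delta h$ is the depth of the fluid. We write $U=(\bu,h)$ and $\mu=\delta/\eps$, and let $\ephi,\etheta$ be the coordinate vector fields. Sign conventions are those of \cite{CS26}; see Appendix~\ref{app:formulas}.

\medskip
\paragraph{\bf Spaces and norms}
Let $\ip{\cdot}{\cdot}$ be the $L^2$ inner product, and for integers $s\ge0$ put
\[
\ip UW_s:=\sum_{j=0}^s\ip{\nabla^jU}{\nabla^jW},\qquad \|U\|_s^2:=\ip UU_s .
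\]
This $H^s$ norm is equivalent to the one defined through the Laplacian in \cite{CS26}. We use the embeddings $H^1\subset L^4$ and $H^2\subset C^0$, the stability of $H^s$ under products and smooth functions for $s\ge2$, and the inequality
\begin{equation}\label{eq:interp}
\|U\|_{H^\sigma}\le c\,\|U\|_s^{\sigma/s}\|U\|_0^{1-\sigma/s},\qquad 0\le\sigma\le s .
\end{equation}
Constants $c$ may depend on the numbers $s,C,K$ below, but not on $\delta$ or $\eps$.

\begin{theorem}[Uniform Existence and Bounds]\label{thm:unif}
Let $s\ge3$ be an integer, $C\ge2$, and $K>0$. There are positive numbers $T$ and $B$, depending only on $s,C,K$, with the following property. If $U_0=(\bu_0,h_0)$, $\delta$, and $\eps$ satisfy
\begin{equation}\label{eq:hyp}
\|U_0\|_s\le K,\qquad \tfrac\delta\eps\le C,
\end{equation}
and the slight-compressibility condition
\begin{equation}\label{eq:depth}
\delta\le C,\qquad 1+\delta h_0\ge\tfrac1C,
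\end{equation}
then \eqref{eq:swe} has a unique solution $U\in C^0([0,T];H^s)$ with $U(0)=U_0$, and
\[
\max_{0\le t\le T}\|U(t)\|_s\le B .
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The case $s=4$ is \cite[Theorem 1]{CS26}. The data need not be well prepared, and may depend on $\delta$ and $\eps$.
\item Condition \eqref{eq:depth} follows from \eqref{eq:hyp} once $\delta$ is small in terms of $K$. It is not written out in \cite{CS26}, but it is implicit there, since the proof begins by taking the square root of the depth. Some such condition is necessary: \eqref{eq:swe} is not hyperbolic where the depth is negative, and the conclusion is false for unbounded $\delta$ (Appendix~\ref{app:example}). For the symmetrized system \eqref{eq:sym}, which is the one estimated in \cite{CS26}, our proof does not use \eqref{eq:depth}.
\end{enumerate}
\end{remark}

\begin{theorem}[Two-scale and Three-scale Convergence]\label{thm:conv}
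Consider a family of parameters and data satisfying \eqref{eq:hyp}--\eqref{eq:depth}, along which $\delta\to0$, $\mu\to\mu_0$, and $U_0\to\overline U=(\overline\bu,\overline h)$ in $L^2$. Assume that either
\begin{enumerate}
\item[(i)] $\mu_0>0$, $\nabla\overline h=\mu_0z\overline\bu^\perp$, and $\dv\overline\bu=0$; or
\item[(ii)] $\mu_0=0$, $\overline\bu=a(\theta)\ephi$, and $\overline h$ is constant.
\end{enumerate}
Then, for some function $a$ and constant $b$,
\begin{equation}\label{eq:zonal}
\overline\bu=a(\theta)\ephi,\qquad \overline h=b-\mu_0\int_0^\theta a(\beta)\cos\beta\sin\beta\,d\beta ,
\end{equation}
and for small $\delta$ the solutions of Theorem~\ref{thm:unif} satisfy
\begin{equation}\label{eq:rate}
\max_{0\le t\le T}\|U(t)-\overline U\|_0\le c\left(\|U_0-\overline U\|_0+|\mu-\mu_0|+\delta\right).
\end{equation}
Moreover, $U\to\overline U$ in $C^0([0,T];H^\sigma)$ for $\sigma<s$ and weak-$*$ in $L^\infty([0,T];H^s)$.
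\end{theorem}

\begin{remark}
In \cite{CS26} the data are $\overline U+O(\eps)$ in $H^4$. Theorem 2 of that paper is contained in case (i) with $\mu$ fixed, and Theorem 3 in case (ii) with $\delta/\eps^2$ fixed. In both cases the right side of \eqref{eq:rate} is $O(\eps)$. The conditions placed there on the $O(\eps)$ term of the three-scale data are not needed, and $\delta/\eps^p$ may be held fixed for any real $p>1$.
\end{remark}

\section{The Large Operator and a Factorization of the Longitudinal Derivative}\label{sec:operators}

\paragraph{\bf Large operator and pseudomomentum}
The right side of \eqref{eq:swe} is $\frac1\delta LU$, where
\[
LU:=\col{\mu z\bu^\perp-\nabla h}{-\dv\bu}.
\]
This operator is antisymmetric, because $\perp$ is antisymmetric and $\nabla^*=-\dv$. Let $\curl\bu:=\dv\bu^\perp$, introduce the linearized potential vorticity $q$, and define $N$ by
\[
q:=\curl\bu-\mu zh,\qquad
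NU:=\col{\nabla^\perp q}{-\mu zq}+\mu\col{h\,\ephi}{\bu\cdot\ephi}.
\]
If $U'=(\bu',h')$ has potential vorticity $q'$, then integration by parts gives
\[
\ip{NU}{U'}=\int_{\Sph}\big[\,qq'+\mu\,(h\bu'+h'\bu)\cdot\ephi\,\big],
\]
so $N$ is symmetric.

The field $\ephi$ generates the rotations about the polar axis, so it is smooth on all of $\Sph$. The derivative $\partial_\phi$, which acts on the components of a vector field, is the Lie derivative along $\ephi$. It is antisymmetric because rotations are isometries. We need the elementary formulas
\begin{equation}\label{eq:basic}
\ephi^\perp=\nabla z,\qquad \dv(h\,\ephi)=\partial_\phi h,\qquad
\nabla(\bu\cdot\ephi)-(\curl\bu)\nabla z=\partial_\phi\bu .
\end{equation}
The last one is Cartan's formula; all three are checked in Appendix~\ref{app:formulas}.

\begin{lemma}\label{lem:factor}
$LN=NL=-\mu\,\partial_\phi$.
\end{lemma}

\begin{proof}
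Apply $L$ to the two parts of $NU$. Since $(\bv^\perp)^\perp=-\bv$ and $\dv\nabla^\perp=0$, \eqref{eq:basic} gives
\begin{align*}
L\col{\nabla^\perp q}{-\mu zq}&=\col{-\mu z\nabla q+\mu\nabla(zq)}{0}=\mu\col{q\nabla z}{0},\\
\mu L\col{h\,\ephi}{\bu\cdot\ephi}&=\mu\col{\mu zh\nabla z-\nabla(\bu\cdot\ephi)}{-\partial_\phi h}.
\end{align*}
As $q+\mu zh=\curl\bu$, the sum is $-\mu\,\partial_\phi U$ by the last formula in \eqref{eq:basic}. Thus $LN=-\mu\partial_\phi$, and the adjoint of this identity is $-NL=\mu\partial_\phi$.
\end{proof}

\paragraph{\bf Commuting elliptic operator}
By Lemma~\ref{lem:factor}, the symmetric operator
\[
M:=N-L^2
\]
commutes with $L$. Its powers reproduce the Sobolev inner products up to terms of lower order.

\begin{lemma}\label{lem:M}
For integers $s\ge1$, $0\le\mu\le C$, and smooth $U,W$,
\begin{equation}\label{eq:M}
\big|\ip{M^sU}{W}-\ip UW_s\big|\le c\,\|U\|_s\|W\|_{s-1}.
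\end{equation}
\end{lemma}

\begin{proof}
The terms of $MU$ that contain $\mu$ involve at most one derivative. The other terms are $(\nabla^\perp\curl\bu-\nabla\dv\bu,\,-\dv\nabla h)$. Since $\xi^\perp\otimes\xi^\perp+\xi\otimes\xi=|\xi|^2I$, the principal symbol of $M$ is $|\xi|^2I$. Therefore $M^s-\sum_{j\le s}(\nabla^j)^*\nabla^j$ is a differential operator of order at most $2s-1$, whose coefficients are smooth on $\Sph$ and polynomial in $\mu$. Integrating by parts $s-1$ times yields \eqref{eq:M}.
\end{proof}

\begin{remark}
Although we do not need it, expanding $M$ gives $MU=-\Delta U+\mu^2z^2U+2\mu(h\ephi,\bu\cdot\ephi)$, with $-\Delta$ the Hodge Laplacian. Up to sign conventions and an additive constant, this is the operator found in \cite{CS19,CS26}.
\end{remark}

\section{Uniform Bound}\label{sec:unif}

\paragraph{\bf Symmetrization}
As in \cite{DMS,CS26}, we substitute
\begin{equation}\label{eq:subst}
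h=r+\tfrac\delta4r^2,\qquad r=\frac{2h}{1+\sqrt{1+\delta h}},
\end{equation}
so that $1+\delta h=(1+\frac\delta2r)^2$. For $V=(\bu,r)$ the equations become
\begin{equation}\label{eq:sym}
\partial_tV+\cA(V)V=\tfrac1\delta LV,\qquad\text{where}\quad
\cA(V)\col{\bw}{k}:=\col{\nabla_{\bu}\bw+\frac r2\nabla k}{\nabla_{\bu}k+\frac r2\dv\bw}.
\end{equation}
Every $C^1$ solution of \eqref{eq:sym} gives one of \eqref{eq:swe} through the first formula in \eqref{eq:subst}. Conversely, the depth $\rho=1+\delta h$ of a $C^1$ solution of \eqref{eq:swe} satisfies $\partial_t\rho+\dv(\rho\bu)=0$. If it is positive initially then it stays positive, and the second formula gives a solution of \eqref{eq:sym}.

System \eqref{eq:sym} is symmetric hyperbolic, so the standard local theory \cite[Chapter 16, \S1]{Taylor} applies in the following form. For fixed $\delta,\eps$ and data in $H^s$, $s\ge3$, there is a unique maximal solution in $C^0([0,T_*);H^s)\cap C^1([0,T_*);H^{s-1})$, and if $T_*<\infty$ then $\|V(t)\|_{C^1}$ is unbounded on $[0,T_*)$. In particular $T_*$ does not depend on $s$, and smooth data give smooth solutions.

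The next lemma records the usual estimates for the nonlinear term.

\begin{lemma}\label{lem:std}
For integers $s\ge3$ and smooth $V$,
\begin{equation}\label{eq:nonlin}
\big|\ip V{\cA(V)V}_s\big|\le c\|V\|_s^3,\qquad \|\cA(V)V\|_{s-1}\le c\|V\|_s^2 .
\end{equation}
If $V,V'$ are $C^1$ solutions of \eqref{eq:sym} on a time interval $[0,t]$, with spatial $C^1$ norms at most $\Lambda$, then
\begin{equation}\label{eq:stab}
\|V(t)-V'(t)\|_0\le e^{c\Lambda t}\|V(0)-V'(0)\|_0 .
\end{equation}
\end{lemma}

\begin{proof}
For $W=(\bw,k)$, integration by parts gives
\begin{equation}\label{eq:parts}
\big|\ip W{\cA(V)W}\big|=\tfrac12\Big|\int_{\Sph}\big[(\dv\bu)|W|^2+k\,\bw\cdot\nabla r\big]\Big|\le c\|V\|_{C^1}\|W\|_0^2 .
\end{equation}
The same holds when $W$ carries additional tensor indices, summed over in the inner product, and in particular for $W=\nabla^jV$ with $j\le s$. By the product rule, and because interchanging covariant derivatives produces only curvature terms of lower order, $\nabla^j(\cA(V)V)-\cA(V)\nabla^jV$ is bounded pointwise by a sum of terms
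\[
c\,|\nabla^lV|\,|\nabla^mV|,\qquad l\le m\le s,\quad l+m\le s+1 .
\]
So is $\nabla^j(\cA(V)V)$ itself when $j\le s-1$. Each such term has $L^2$ norm at most $c\|V\|_s^2$. Indeed, if $l\le1$ use $H^2\subset C^0$ for the first factor; otherwise $m\le s-1$, and $H^1\subset L^4$ applies to both factors. This proves \eqref{eq:nonlin}.

The difference $W=V-V'$ satisfies $\partial_tW+\cA(V)W+\cA(W)V'=\frac1\delta LW$. Pairing with $W$, and using \eqref{eq:parts} and the antisymmetry of $L$, gives $\frac d{dt}\|W\|_0^2\le c\Lambda\|W\|_0^2$. This implies \eqref{eq:stab}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
By \eqref{eq:hyp}--\eqref{eq:depth}, the transformed data satisfy $\|V_0\|_s\le c$. Since $\|h\|_s\le c(\|r\|_s+\|r\|_s^2)$, it suffices to prove the theorem for \eqref{eq:sym}.

By \eqref{eq:M}, \eqref{eq:interp} with $\sigma=s-1$, and Young's inequality, there is a constant $\kappa=\kappa(s,C)$ for which
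\[
E(V):=\ip{(M^s+\kappa)V}{V}\qquad\text{satisfies}\qquad \tfrac12\|V\|_s^2\le E(V)\le c\|V\|_s^2 .
\]
The operator $M^s+\kappa$ is symmetric and commutes with the antisymmetric operator $L$, so $\ip{(M^s+\kappa)V}{LV}=0$. Along a smooth solution, \eqref{eq:M} and \eqref{eq:nonlin} therefore give
\[
\tfrac12\tfrac{d}{dt}E=-\ip{(M^s+\kappa)V}{\cA(V)V}
\le\big|\ip V{\cA(V)V}_s\big|+c\|V\|_s\|\cA(V)V\|_{s-1}\le cE^{3/2}.
\]
Integrating, we find $T,B_1>0$, depending only on $s,C,K$, such that $\|V(t)\|_s\le B_1$ for all $t\le T$ in the interval of existence. As $H^s\subset C^1$, the continuation criterion shows that $T_*>T$.

For general $V_0\in H^s$, choose smooth data tending to $V_0$ in $H^s$, with norms at most $\|V_0\|_s$. Their solutions are bounded by $B_1$ in $H^s$ on $[0,T]$, and by \eqref{eq:stab} they tend to $V(t)$ in $L^2$ for each $t\in[0,T]\cap[0,T_*)$. Hence $\|V(t)\|_s\le B_1$ for those $t$, and again $T_*>T$.
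\end{proof}

\section{Convergence}\label{sec:conv}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Being the $L^2$ limit of the data, $\overline U$ satisfies $\|\overline U\|_s\le K$, and in particular is $C^1$. In case (ii), \eqref{eq:zonal} holds by assumption. In case (i) we have $L\overline U=0$ with $\mu=\mu_0>0$, so $\partial_\phi\overline U=0$ by Lemma~\ref{lem:factor}. Then $\dv\overline\bu=0$ says that $\overline u_\theta\sin\theta$ is constant, and the constant is zero because $\overline\bu$ is bounded. Integrating $\nabla\overline h=\mu_0z\overline\bu^\perp$ along a meridian gives \eqref{eq:zonal}.

The rotation-invariant $C^1$ field $\overline\bu$ vanishes at the poles, so $|a|=|\overline\bu|/\sin\theta\le c$. The functions
\[
g_j(\theta):=\int_0^\theta a(\beta)^j\cos\beta\sin\beta\,d\beta,\qquad j=1,2,
\]
thus have gradients tending to zero at the poles, and are bounded by $c$ in $C^1(\Sph)$. By \eqref{eq:zonalformulas}, $z\overline\bu^\perp=-\nabla g_1$ and $\nabla_{\overline\bu}\overline\bu=-\nabla g_2$. Consequently
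\[
Z:=(\overline\bu,\;b-\mu g_1+\delta g_2)
\]
is an exact steady solution of \eqref{eq:swe}: the first equation holds by these two formulas, and every term in the second vanishes. Moreover,
\[
\|Z\|_{C^1}\le c,\qquad \|Z-\overline U\|_0\le c\,(|\mu-\mu_0|+\delta).
\]

For small $\delta$ the depth of $Z$ is at least $\frac12$. Then \eqref{eq:subst} turns $U$ and $Z$ into solutions of \eqref{eq:sym} whose $C^1$ norms on $[0,T]$ are uniformly bounded. The map $h\mapsto r$ is uniformly Lipschitz on the values taken at $t=0$, and $r\mapsto h$ is uniformly Lipschitz on bounded sets. Hence \eqref{eq:stab} gives $\|U(t)-Z\|_0\le c\|U_0-Z\|_0$ on $[0,T]$, which proves \eqref{eq:rate}. Together with the uniform $H^s$ bound, \eqref{eq:rate} implies the weak-$*$ convergence and, by \eqref{eq:interp}, the convergence in $C^0([0,T];H^\sigma)$.
\end{proof}

\appendix
\section{Formulas on the Sphere and an Example}

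\subsection{Coordinate formulas}\label{app:formulas}
Write $\bu=u_\phi\ephi+u_\theta\etheta$. The metric is $\bu\cdot\bv=\sin^2\!\theta\,u_\phi v_\phi+u_\theta v_\theta$, and
\begin{align*}
\bu^\perp&=\frac{u_\theta}{\sin\theta}\,\ephi-\sin\theta\,u_\phi\,\etheta,
&\nabla f&=\frac{\partial_\phi f}{\sin^2\!\theta}\,\ephi+\partial_\theta f\,\etheta,\\
\dv\bu&=\partial_\phi u_\phi+\frac{\partial_\theta(\sin\theta\,u_\theta)}{\sin\theta},
&\curl\bu&=\frac{\partial_\phi u_\theta-\partial_\theta(\sin^2\!\theta\,u_\phi)}{\sin\theta}.
\end{align*}
We set $\nabla^\perp f:=(\nabla f)^\perp$. It is immediate that $\dv\nabla^\perp f=0$, that $\ephi^\perp=-\sin\theta\,\etheta=\nabla z$, and that $\dv(h\ephi)=\partial_\phi h$. The last formula in \eqref{eq:basic} is the sum of
\[
\nabla(\bu\cdot\ephi)=\partial_\phi u_\phi\,\ephi+\partial_\theta(\sin^2\!\theta\,u_\phi)\,\etheta
\quad\text{and}\quad
-(\curl\bu)\nabla z=\big[\partial_\phi u_\theta-\partial_\theta(\sin^2\!\theta\,u_\phi)\big]\etheta .
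\]
These identities extend to the poles by continuity. Finally, since $\nabla_{\ephi}\ephi=-\cos\theta\sin\theta\,\etheta$, a zonal field $\bu=a(\theta)\ephi$ satisfies
\begin{equation}\label{eq:zonalformulas}
z\bu^\perp=-a\cos\theta\sin\theta\,\etheta,\qquad \nabla_{\bu}\bu=-a^2\cos\theta\sin\theta\,\etheta,\qquad\dv\bu=0 .
\end{equation}

\subsection{Failure of the bound for large Froude number}\label{app:example}
This example is not used in the proofs. It shows that \eqref{eq:depth} cannot simply be deleted from Theorem~\ref{thm:unif}. Let $h_0=1$ and $\bu_0=f(\theta)\etheta$, where $f\in H^4\setminus H^5$ has compact support in $(0,\pi)$, and let $\eps=\delta\to\infty$.

Suppose that the solutions were uniformly bounded in $C^0([0,T];H^4)$. Their time derivatives would be bounded in $H^3$, so a subsequence would converge in $C^0([0,T];H^3)$. The limit would lie in $H^4$ at each time and solve
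\[
\partial_t\bu+\nabla_{\bu}\bu=0,\qquad \partial_th+\dv(h\bu)=0 .
\]
For small $t>0$ its particles move along meridians from $\theta$ to $\Theta=\theta+tf(\theta)$, and conservation of mass gives
\[
h(t,\Theta)\,\big(1+tf'(\theta)\big)\sin\Theta=\sin\theta .
\]
Since $\theta\mapsto\Theta$ is a diffeomorphism of class $H^4$, and $h(t)$ is positive and of class $H^4$, this forces $f'\in H^4$, a contradiction.

\begin{thebibliography}{99}

\bibitem{CS19} B. Cheng and S. Schochet, \emph{Shallow water equations on a fast rotating surface}, arXiv:1907.07028 (2019).

\bibitem{CS26} B. Cheng and S. Schochet, \emph{Singular limits of the shallow water equations on the sphere}, arXiv:2607.14257 (2026).

\bibitem{DM} A. Dutrifoy and A. J. Majda, \emph{The dynamics of equatorial long waves: a singular limit with fast variable coefficients}, Commun. Math. Sci. 4 (2006), 375--397.

\bibitem{DMS} A. Dutrifoy, A. J. Majda, and S. Schochet, \emph{A simple justification of the singular limit for equatorial shallow-water dynamics}, Comm. Pure Appl. Math. 62 (2009), 322--333.

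\bibitem{GS} I. Gallagher and L. Saint-Raymond, \emph{Mathematical study of the betaplane model: equatorial waves and convergence results}, M\'em. Soc. Math. Fr. 107 (2006).

\bibitem{KM} S. Klainerman and A. Majda, \emph{Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids}, Comm. Pure Appl. Math. 34 (1981), 481--524.

\bibitem{Ripa} P. Ripa, \emph{General stability conditions for zonal flows in a one-layer model on the $\beta$-plane or the sphere}, J. Fluid Mech. 126 (1983), 463--489.

\bibitem{Shepherd} T. G. Shepherd, \emph{Symmetries, conservation laws, and Hamiltonian structure in geophysical fluid dynamics}, Adv. Geophys. 32 (1990), 287--338.

\bibitem{Taylor} M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, Applied Mathematical Sciences 117, Springer.

\bibitem{Will} D. L. Williamson, J. B. Drake, J. J. Hack, R. Jakob, and P. N. Swarztrauber, \emph{A standard test set for numerical approximations to the shallow water equations in spherical geometry}, J. Comput. Phys. 102 (1992), 211--224.

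\end{thebibliography}
\end{document}
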